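\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\begin{document}

\title{Parabolic De Giorgi Classes via Poincar\'e's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that functions in parabolic De Giorgi classes of any
order $p>1$ are locally bounded and locally H\"older continuous, and that non-negative members
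of the super-class satisfy a weak Harnack inequality. The only tool beyond elementary
integration theory is Poincar\'e's inequality on a cube. It takes the place of the Sobolev
imbedding and the nonlinear recursions of De Giorgi and Moser, of the isoperimetric and
logarithmic estimates, and of the covering and clustering lemmas.
\end{abstract}
\maketitle

\section{Introduction}
A Sobolev function lies in a De Giorgi class when all its truncations obey a reverse
Poincar\'e inequality on concentric cubes,
\[
\int_{K_\rho}|D(u-k)_\pm|^p\,\dx\le\frac{\gamma}{(R-\rho)^p}\int_{K_R}(u-k)_\pm^p\,\dx .
\]
No equation is required. Nevertheless such functions are H\"older continuous, by the method of
De Giorgi \cite{DG}, and the non-negative ones satisfy Harnack's inequality, by a theorem of
DiBenedetto and Trudinger \cite{DT}. Other proofs of continuity in the elliptic setting are
given in \cite{KL} and, for equations, in \cite{Tilli}.

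The parabolic classes and their H\"older theory go back to Ladyzhenskaya, Solonnikov and
Ural'tseva \cite{LSU}. Harnack inequalities for them are due to Wang \cite{W} and to Gianazza
and Vespri \cite{GV}. We work in the setting of Liao \cite{Liao}, whose main results are a
H\"older estimate \cite[Theorem 5.1]{Liao} and a weak Harnack inequality
\cite[Theorem 6.2]{Liao}.

The proofs known to us have three stages. First, a supremum estimate is derived from the
Sobolev imbedding, by De Giorgi's superlinear recursion or by Moser's iteration. Next, one
shows that the set where $u$ is nearly extremal is small. In \cite{LSU} this is done by
propagating the measure of level sets in time and applying De Giorgi's isoperimetric
inequality. In \cite{Liao} the isoperimetric inequality is replaced by a logarithmic estimate,
an interpolation argument and a theorem on convex compositions. The short proof of Guerand
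\cite{G}, for $p=2$ and with source terms, rests on a space-time intermediate value lemma.
Finally, the weak Harnack inequality calls for a Krylov--Safonov covering, as in \cite{W}, or
for the clustering lemma of \cite{DBGV}, as in \cite{Liao}. Recent accounts of the method are
\cite{BM,Imbert}.

The aim of this note is to carry out all three stages with one elementary inequality,
\eqref{Eq:P} below, used once in each. In Section~\ref{S:2} it shows that raising the level
by a multiple of the $L^p$ mean halves that mean on the cylinder of half the size. Local
boundedness is then the summation of a geometric series. In Section~\ref{S:3} we observe that,
at a suitable level $k$, the truncation $(1-u/k)_+$ itself has a small gradient in $L^1$. So it
is close to its spatial mean, and expansion of positivity follows directly. The H\"older
estimate is deduced in Section~\ref{S:4}, also under the weaker assumptions of
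\cite[Section 5.2]{Liao}. The weak Harnack inequality is proved in Section~\ref{S:5}. No result
from the works cited is used. Borrowed ideas are credited in the remarks.

\subsection{Notations and Definitions}
Fix $p>1$, $\gamma>0$ and an open set $E\subset\rr^N\times\rr$. We write $K_\rho(y)$ for the
open cube with center $y$ and edge $2\rho$, and
\[
K_\rho=K_\rho(0),\qquad Q_{\rho,\tau}=K_\rho\times(-\tau,0],\qquad Q_\rho=Q_{\rho,\rho^p}.
\]
Further, $a_\pm=\max\{\pm a,0\}$, $D$ is the spatial gradient, and $\fint$ denotes a mean value.

The classes are those of \cite{Liao}. A function $u$ is in $\fA^\pm_p(E,\gamma)$ if, on every
cylinder $(y,s)+Q_{R,T}\Subset E$, it belongs to $L^\infty_tL^p_x\cap L^p_tW^{1,p}_x$ and satisfies
\begin{equation}\label{Eq:A}
\begin{aligned}
\essup_{s-\tau<t<s}\int_{K_\rho(y)}&(u-k)_\pm^p(\cdot,t)\,\dx
+\iint_{(y,s)+Q_{\rho,\tau}}|D(u-k)_\pm|^p\,\dx\dt\\
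&\le\bigg[\frac{\gamma}{(R-\rho)^p}+\frac{\gamma}{T-\tau}\bigg]
\iint_{(y,s)+Q_{R,T}}(u-k)_\pm^p\,\dx\dt
\end{aligned}
\end{equation}
for all $0<\rho<R$, $0<\tau<T$ and $k\in\rr$. It is in $\fB^\pm_p(E,\gamma)$ if, moreover, it is
continuous in time with values in $L^p$ on these cylinders, and
\begin{equation}\label{Eq:B}
\begin{aligned}
\essup_{s-T<t<s}\int_{K_\rho(y)}(u-k)_\pm^p(\cdot,t)\,\dx
&\le\int_{K_R(y)}(u-k)_\pm^p(\cdot,s-T)\,\dx\\
&\quad+\frac{\gamma}{(R-\rho)^p}\iint_{(y,s)+Q_{R,T}}(u-k)_\pm^p\,\dx\dt .
\end{aligned}
\end{equation}
By continuity, \eqref{Eq:B} controls every $t\in[s-T,s]$. Likewise, a bound on $u$ valid a.e.\ in
a cylinder holds a.e.\ on each time slice, including the top and the bottom. We put
$\fB_p=\fB_p^+\cap\fB_p^-$.

These classes are preserved, with the same $\gamma$, by the changes of variables
$(x,t)\mapsto(y+\rho x,s+\rho^pt)$ and by $u\mapsto au+b$ with $a>0$. The map $u\mapsto-u$
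exchanges the two signs. The \emph{data} are $N,p,\gamma$, and $C$ stands for constants depending
on the data alone.

\subsection{Poincar\'e's Inequality on a Grid}
Let $r\in\{1,p\}$. On a cube $K$ of edge $\ell$, Poincar\'e's inequality states that
\[
\int_K\Big|f-\fint_Kf\Big|^r\,\dx\le C\ell^r\int_K|Df|^r\,\dx,\qquad f\in W^{1,r}(K).
\]
Now let $K$ be any cube, divided into one or more cubes of edge $\ell$, and suppose that
\emph{the mean of $f$ over each of them is at most $\lambda$}. Adding up their Poincar\'e
inequalities gives
\begin{equation}\label{Eq:P}
\int_K(f-\lambda)_+^r\,\dx\le C\ell^r\int_K|Df|^r\,\dx .
\end{equation}

\section{Local Boundedness of Functions in $\fA_p^\pm$}\label{S:2}
\begin{theorem}\label{Thm:Bd}
Let $u\in\fA^\pm_p(E,\gamma)$, $k\in\rr$ and $v=(u-k)_\pm$. Let $Q'\subset Q\Subset E$ be
cylinders, and let $\rho>0$ be such that $z+Q_\rho\subset Q$ for all $z\in Q'$. Then
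\[
\essup_{Q'}v^p\le\frac{C}{\rho^{N+p}}\iint_Qv^p\,\dx\dt .
\]
\end{theorem}

\begin{proof}
We claim that there is $L>0$, depending only on the data, such that for every $z+Q_\rho\Subset E$
and $a\ge0$,
\begin{equation}\label{Eq:half}
\fint_{z+Q_\rho}v^p\,\dx\dt\le a^p
\quad\Longrightarrow\quad
\fint_{z+Q_{\rho/2}}(v-La)_+^p\,\dx\dt\le\Big(\frac a2\Big)^p .
\end{equation}
By scaling, take $z=0$ and $\rho=1$. Then \eqref{Eq:A} gives
\[
\essup_{-2^{-p}<t<0}\int_{K_{1/2}}v^p(\cdot,t)\,\dx+\iint_{Q_{1/2}}|Dv|^p\,\dx\dt\le C_1a^p .
\]
Divide $K_{1/2}$ into $m^N$ cubes of edge $1/m$, and put $L=(C_1m^N)^{1/p}$. By the bound on the
first term and H\"older's inequality, for a.e.\ $t$ the mean of $v(\cdot,t)$ over each small cube
is at most $La$. Hence \eqref{Eq:P}, integrated in time, and the bound on the second term yield
\[
\fint_{Q_{1/2}}(v-La)_+^p\,\dx\dt\le Cm^{-p}a^p .
\]
Fixing $m$ with $Cm^{-p}\le2^{-p}$ proves the claim.

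Now let $a^p=|Q_\rho|^{-1}\iint_Qv^p\,\dx\dt$. Since $(v-La)_+$ is again a truncation of $u$ of the
same sign, \eqref{Eq:half} can be applied repeatedly. The level moves by less than
$La(1+\frac12+\frac14+\cdots)=2La$ in total, so
\[
\fint_{z+Q_{\rho/2^j}}(v-2La)_+^p\,\dx\dt\le\Big(\frac{a}{2^j}\Big)^p
\qquad\text{for all }z\in Q',\ j\ge0 .
\]
As $j\to\infty$, the left-hand side, as a function of $z$, converges to $(v-2La)_+^p$ in $L^1(Q')$,
because translations are continuous in $L^1$. Thus $v\le2La$ a.e.\ in $Q'$.
\end{proof}

\begin{remark}
Raising the level while shrinking the domain is De Giorgi's idea. Shrinking to a point, with
increments dictated by integral means, is in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}.
That Poincar\'e inequalities at small scales carry the information of a Sobolev inequality is
known from Saloff-Coste \cite{SC}.
\end{remark}

\begin{remark}
We shall not need the $L^1$ form of the estimate, stated in \cite[Theorem 2.1]{Liao}, but it
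follows in the usual way. Write $Q'=K_R(y)\times(t_1,t_2]$ and $J=\rho^{-N-p}\iint_Qv\,\dx\dt$.
Let $S_j$ be the essential supremum of $v$ over
$K_{R+(1-2^{-j})\rho}(y)\times(t_1-(1-2^{-j})\rho^p,t_2]$. By Theorem~\ref{Thm:Bd}, the sequence
$S_j$ is bounded and $S_j\le(C2^{j(N+p)}J)^{1/p}S_{j+1}^{1-1/p}$. Iterating gives $S_0\le CJ$.
\end{remark}

\section{Expansion of Positivity for Functions in $\fB_p^-$}\label{S:3}
\begin{proposition}\label{Prop:exp}
Given $\alpha,\theta\in(0,1)$, there is $\eta\in(0,\frac12)$, depending only on $\alpha$, $\theta$
and the data, with the following property. Let $u\in\fB^-_p(E,\gamma)$ be non-negative in
$K_{4\rho}(y)\times(s,s+T]\Subset E$, where $\theta\rho^p\le T\le\rho^p$. If $M>0$ and
\begin{equation}\label{Eq:hyp}
\fint_{K_\rho(y)}\min\{u(\cdot,s),M\}\,\dx\ge\alpha M,
\end{equation}
then $u(\cdot,s+T)\ge\eta M$ a.e.\ in $K_{2\rho}(y)$.
\end{proposition}
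Note that \eqref{Eq:hyp} holds whenever $u(\cdot,s)\ge M$ on a fraction $\alpha$ of the cube.

\subsection{The Energy Estimates for Normalized Truncations}
Let $u\in\fB_p^-(E,\gamma)$ be non-negative in $K_4\times(0,T]\Subset E$, with $T\le1$. For $k>0$ set
\[
v_k=\Big(1-\frac uk\Big)_+=\frac{(u-k)_-}{k},\qquad\text{so that }\ 0\le v_k\le1 .
\]
For all $k>0$, $0<t\le T$ and $R\in\{1,3\}$, we have
\begin{gather}
\int_{t/2}^t\int_{K_3}|Dv_k|^p\,\dx\,\mathrm{d}\tau\le C,\label{Eq:grad}\\
\fint_{K_R}v_k^p(\cdot,t)\,\dx\le\fint_{K_R}v_k^p(\cdot,0)\,\dx+Ct^{\frac1{p+1}}.\label{Eq:mass}
\end{gather}
Indeed, \eqref{Eq:grad} is \eqref{Eq:A} for the pair $K_3\times(\frac t2,t]\subset K_4\times(0,t]$.
For \eqref{Eq:mass}, use \eqref{Eq:B} on $K_{(1-\sigma)R}\subset K_R$, and $v_k\le1$ on the rest of
$K_R$. The resulting error is at most $\gamma t\sigma^{-p}+N\sigma$, and we take
$\sigma=\frac12t^{1/(p+1)}$.

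\subsection{Proof of Proposition~\ref{Prop:exp}}
Normalize so that $(y,s)=(0,0)$ and $\rho=M=1$. For $0<k\le1$ we have $v_k^p\le1-\min\{u,1\}$.
So, by \eqref{Eq:hyp}, the mean of $v_k^p(\cdot,0)$ over $K_3$ is at most $1-3^{-N}\alpha$. By
\eqref{Eq:mass} and H\"older's inequality there are $\delta,\lambda\in(0,1)$, depending only on
$\alpha$ and the data, such that
\begin{equation}\label{Eq:mean}
\fint_{K_3}v_k(\cdot,t)\,\dx\le\lambda\qquad\text{for }0<k\le1,\quad0<t\le\min\{\delta,T\}.
\end{equation}

Suppose first that $T\le\delta$. Put $Q=K_3\times(\frac12T,T]$ and $Q'=K_2\times(\frac34T,T]$.
The function $(v_k-\lambda)_+=k^{-1}(u-(1-\lambda)k)_-$ takes values in $[0,1]$. We apply
Theorem~\ref{Thm:Bd} to it, with radius $(\theta/4)^{1/p}$. Then we apply \eqref{Eq:P} with $r=1$ on
the undivided cube $K_3$, as \eqref{Eq:mean} permits. This gives, for every $0<k\le1$,
\begin{equation}\label{Eq:sup}
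\essup_{Q'}(v_k-\lambda)_+^p\le C_\theta\iint_Q(v_k-\lambda)_+\,\dx\dt
\le C_\theta\iint_Q|Dv_k|\,\dx\dt,
\end{equation}
with constants $C_\theta$ depending on $\theta$ and the data.

It remains to find a level at which the last integral is small. Let $n\ge2$ be an integer. The
$n$ sets
\[
A_k=Q\cap[k/n\le u<k],\qquad k=1,\ n^{-1},\ \dots,\ n^{-(n-1)},
\]
are disjoint, so $|A_k|\le|Q|/n$ for one of these $k$. Since $Dv_k=-k^{-1}\chi_{[u<k]}Du$, we have
\[
Dv_k=\tfrac1nDv_{k/n}+\chi_{A_k}Dv_k\qquad\text{a.e.\ in }Q .
\]
By \eqref{Eq:grad}, both $Dv_{k/n}$ and $Dv_k$ have norm at most $C$ in $L^p(Q)$. Hence H\"older's
inequality gives
\[
\iint_Q|Dv_k|\,\dx\dt\le Cn^{-1}+Cn^{-\frac{p-1}p}.
\]
As $p>1$, we can fix $n$, in terms of $\alpha$, $\theta$ and the data, so that \eqref{Eq:sup} forces
$v_k\le\frac12(1+\lambda)$ in $Q'$. This means that
\[
u\ge\tfrac12(1-\lambda)k\ge\tfrac12(1-\lambda)n^{-n}=:\eta\qquad\text{a.e.\ in }Q',
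\]
and in particular on the slice $t=T$.

If $T>\delta$, cut $(0,T]$ into $m=\lceil1/\delta\rceil$ equal intervals. Their length lies in
$[\theta/m,\delta]$, and $\delta$ does not depend on $\theta$. So the case just treated applies to each
interval in turn, with $\theta/m$ in place of $\theta$: its conclusion on one interval gives
\eqref{Eq:hyp} for the next, with $M$ replaced by $\eta M$. The final constant is $\eta^m$.\qed

\begin{remark}
The computation behind \eqref{Eq:mass} is that of \cite{LSU}; see also
\cite[Proposition 4.1]{Liao}. The pigeonhole principle for disjoint strips of levels is De
Giorgi's. It is normally applied to a two-sided truncation, through an isoperimetric or
intermediate value lemma; in \cite{G,GM} such lemmas are derived from $L^1$ Poincar\'e inequalities.
Here the strips have ratio $n$ rather than $2$, which makes the gradient below the strip negligible
as well. One can therefore stay with the one-sided truncation $v_k$, to which \eqref{Eq:B} and
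Theorem~\ref{Thm:Bd} apply directly.
\end{remark}

\section{H\"older Continuity for Functions in $\fB_p$}\label{S:4}
\begin{theorem}\label{Thm:Holder}
Every $u\in\fB_p(E,\gamma)$ is locally bounded. There are $C>0$ and $\beta\in(0,1)$, depending only on
the data, such that whenever $(y,s)+Q_R\Subset E$ and $0<\rho<R$,
\[
\essosc_{(y,s)+Q_\rho}u\le C\Big(\frac\rho R\Big)^\beta\essosc_{(y,s)+Q_R}u .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Bd}, $u$ is bounded on every cylinder compactly contained in $E$. We may assume
that the oscillation on the right is not zero. Normalize so that $(y,s)=(0,0)$, $R=4$,
$\essinf_{Q_4}u=0$ and $\essup_{Q_4}u=1$. Both $u$ and $1-u$ lie in $\fB_p^-$, and one of them has mean at
least $\frac12$ over $K_1$ at time $-1$. By Proposition~\ref{Prop:exp} with $\alpha=\theta=\frac12$ and
$M=1$, that function is at least $\eta$ in $K_2\times[-\frac12,0]\supset Q_{1/2}$. In the original variables,
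\[
\essosc_{(y,s)+Q_{R/8}}u\le(1-\eta)\essosc_{(y,s)+Q_R}u .
\]
Applying this with the radii $8^{-j}R$ proves the theorem, with $8^{-\beta}=1-\eta$ and $C=2$.
\end{proof}

\begin{remark}
As noticed in \cite[Section 5.2]{Liao}, it suffices that $u$ or $-u$ belong to
$\fA_p^+\cap\fB_p^-$. To see this here, suppose $u$ does, and normalize as above. By
Theorem~\ref{Thm:Bd} with $k=0$, there is $\alpha\in(0,\frac13)$, depending only on the data, such that
either $u\le\frac12$ in $Q_{1/2}$ or $\fint_{Q_1}u\,\dx\dt>3\alpha$. In the second case
$\fint_{K_1}u(\cdot,\tau)\,\dx\ge\alpha$ for some $\tau\in(-1,-2\alpha)$. Proposition~\ref{Prop:exp} with
$\theta=\alpha$ then gives $u\ge\eta$ in $K_2\times[-\alpha,0]$. In both cases
$\essosc_{Q_\alpha}u\le1-\eta$, and we iterate with ratio $\alpha/4$ instead of $1/8$.
\end{remark}

\section{Weak Harnack Inequality for Functions in $\fB_p^-$}\label{S:5}
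\begin{theorem}\label{Thm:WH}
There are $q\in(0,1)$ and $C>1$, depending only on the data, with the following property. If
$u\in\fB_p^-(E,\gamma)$ is non-negative in $K_{4\rho}(y)\times(s,s+T]\Subset E$, where
$\frac14\rho^p\le T\le\rho^p$, then
\[
\bigg(\fint_{K_\rho(y)}u^q(\cdot,s)\,\dx\bigg)^{\frac1q}\le C\essinf_{K_{2\rho}(y)}u(\cdot,s+T).
\]
\end{theorem}
This contains \cite[Theorem 6.2]{Liao}, with $\delta_o=\frac12$ in the notation used there.

\begin{proof}
Take $(y,s)=(0,0)$ and $\rho=1$. We may divide $u$ by any number larger than the infimum on the right.
So it suffices to prove $\int_{K_1}u^q(\cdot,0)\,\dx\le C$ under the assumption
\begin{equation}\label{Eq:inf}
\essinf_{K_2}u(\cdot,T)<1 .
\end{equation}
Let $\eta$ be given by Proposition~\ref{Prop:exp} for $\alpha=2^{-N}$ and $\theta=\frac1{16}$. Fix an integer
$n\ge4$ and put $k=\eta^{-n-1}$. By \eqref{Eq:grad} there is a time $\tau\in(2^{-n-1},2^{-n})$ at which the
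function
\[
f=1-v_k(\cdot,\tau)=\frac{\min\{u(\cdot,\tau),k\}}k
\]
belongs to $W^{1,p}(K_1)$ and satisfies $\int_{K_1}|Df|^p\,\dx\le C2^n$.

Divide $K_1$ dyadically into $2^{nN}$ cubes. We claim that the mean of $f$ over each of them is at most
$\frac12$. Otherwise \eqref{Eq:hyp} holds on one of them at time $\tau$, with $M=k$. Then $u\ge\eta k$ on that
cube at time $\tau+\theta2^{-np}$. The cube fills a fraction $2^{-N}$ of its dyadic parent, so at that time
\eqref{Eq:hyp} holds on the parent, with $M=\eta k$. After $n$ such steps, \eqref{Eq:hyp} holds on $K_1$, with
$M=\eta^nk$, at the time
\[
\tau+\theta\sum_{j=1}^n2^{-jp}<\frac18 .
\]
One more application gives $u(\cdot,T)\ge\eta^{n+1}k=1$ in $K_2$, contrary to \eqref{Eq:inf}. All these
applications are admissible, because $K_r(x)\subset K_1$ implies $K_{4r}(x)\subset K_4$. The claim is proved,
and \eqref{Eq:P} now yields
\[
\big|[u(\cdot,\tau)\ge k]\cap K_1\big|\le2^p\int_{K_1}\big(f-\tfrac12\big)_+^p\,\dx\le C2^{-n(p-1)} .
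\]

To return to time $0$, let $l_n=2^nk=2^n\eta^{-n-1}$ and $g=1-v_{l_n}^p$. Then $0\le g\le1$. Moreover $g=1$
where $u\ge l_n$, and $g\le pu/l_n\le p2^{-n}$ where $u<k$. Hence, by \eqref{Eq:mass},
\begin{align*}
\big|[u(\cdot,0)\ge l_n]\cap K_1\big|&\le\int_{K_1}g(\cdot,0)\,\dx
\le\int_{K_1}g(\cdot,\tau)\,\dx+C\tau^{\frac1{p+1}}\\
&\le C\big(2^{-n(p-1)}+2^{-n}+2^{-\frac n{p+1}}\big)\le C2^{-\kappa n},
\end{align*}
where $\kappa=\min\{p-1,\frac1{p+1}\}$. This holds for every $n\ge4$. Define $q\in(0,1)$ by
$(2/\eta)^q=2^{\kappa/2}$. Then
\[
\int_{K_1}u^q(\cdot,0)\,\dx\le l_4^q|K_1|+C\sum_{n\ge4}l_{n+1}^q2^{-\kappa n}\le C .\qedhere
\]
\end{proof}

\begin{remark}
The plan of selecting a good time slice and expanding positivity from a small cube is taken from
\cite[Section 6]{Liao}. There the cube is supplied by the clustering lemma of \cite{DBGV}, whose proof
also combines a subdivision with Poincar\'e's inequality. Arguing backward from the infimum reduces that
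step to \eqref{Eq:P}, and passing through dyadic parents keeps the whole chain inside $K_{4\rho}(y)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} G. Brigati and C. Mouhot, \emph{Introduction to quantitative De Giorgi methods},
arXiv:2510.11481.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli
integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{DBGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Local clustering of the non-zero set of
functions in $W^{1,1}(E)$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{17} (2006), 223--225.

\bibitem{DT} E. DiBenedetto and N. S. Trudinger, \emph{Harnack inequalities for quasi-minima of variational
integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 295--308.

\bibitem{GV} U. Gianazza and V. Vespri, \emph{Parabolic De Giorgi classes of order $p$ and the Harnack
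inequality}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 379--399.

\bibitem{G} J. Guerand, \emph{Quantitative regularity for parabolic De Giorgi classes}, arXiv:1903.07421.

\bibitem{GM} J. Guerand and C. Mouhot, \emph{Quantitative De Giorgi methods in kinetic theory},
J. \'Ec. polytech. Math. \textbf{9} (2022), 1159--1181.

\bibitem{Imbert} C. Imbert, \emph{De Giorgi's regularity theory for elliptic, parabolic and kinetic
equations}, arXiv:2601.15238.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear
elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem{KL} C. Klaus and N. Liao, \emph{A short proof of H\"older continuity for functions in DeGiorgi
classes}, arXiv:1712.05550.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear
Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, RI, 1968.

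\bibitem{Liao} N. Liao, \emph{Remarks on parabolic De Giorgi classes}, arXiv:2004.14324.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities},
Internat. Math. Res. Notices (1992), no. 2, 27--38.

\bibitem{Tilli} P. Tilli, \emph{Remarks on the H\"older continuity of solutions to elliptic equations in
divergence form}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 395--401.

\bibitem{W} G. L. Wang, \emph{Harnack inequalities for functions in De Giorgi parabolic class}, in:
Partial Differential Equations (Tianjin, 1986), Lecture Notes in Math. 1306, Springer, 1988, 182--201.

\end{thebibliography}
\end{document}
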